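\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\cM_{u,p}}
\newcommand{\MA}{\cA^s_{u,p,q}}
\newcommand{\MB}{\cN^s_{u,p,q}}
\newcommand{\MF}{\cE^s_{u,p,q}}
\newcommand{\MBd}{\cN^{d/u}_{u,p,q}}
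\newcommand{\MFd}{\cE^{d/u}_{u,p,q}}
\newcommand{\Lloc}{L_1^{\mathrm{loc}}}

\begin{document}

\title{Short proofs of the critical embeddings\\ of smoothness Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haroske, Moura and Skrzypczak
that determines when the spaces $\MB(\rd)$ and $\MF(\rd)$ with
$s=\frac du\max(1-p,0)$ embed into $\Lloc(\rd)$. It covers all parameters
and rests only on the classical inequalities of Nikol'skii,
Littlewood-Paley and Khintchine. For $s=d/u$ we deduce their embeddings
into Orlicz-Morrey and generalised Morrey spaces from one pointwise
estimate.
\end{abstract}

\section{Introduction}

Replacing $L_p(\rd)$ by the Morrey space $\M(\rd)$, $0<p\le u<\infty$, in
the definition of the Besov and Triebel-Lizorkin spaces leads to the
Besov-Morrey spaces $\MB(\rd)$ of Kozono and Yamazaki \cite{KY} and the
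Triebel-Lizorkin-Morrey spaces $\MF(\rd)$ of Tang and Xu \cite{TX}. Two
values of the smoothness are critical for these scales,
\[
s_0=\frac du\max(1-p,0)\qquad\text{and}\qquad s_\infty=\frac du .
\]
The first is the threshold for local integrability, the second for
boundedness.

For $u=p$ the case $s=s_0$ was settled by Sickel and Triebel \cite{ST95}.
After partial results in \cite{HMS16}, Haroske, Moura and Skrzypczak
\cite[Thms.~3.2, 3.4]{HMS} found all $u,p,q$ for which
\begin{equation}\label{int}
\cN^{s_0}_{u,p,q}(\rd)\hra\Lloc(\rd),\qquad
\cE^{s_0}_{u,p,q}(\rd)\hra\Lloc(\rd),
\end{equation}
and showed that the target can then be improved to a Morrey space. Their
proof of sufficiency combines smooth atomic decompositions, an inspection
of Ho's decomposition of Hardy-Morrey spaces \cite{Ho}, Mazzucato's
Littlewood-Paley theorem for Morrey spaces \cite{Maz} and the Sobolev
embeddings of \cite{HS12,HS14}. Necessity is taken from \cite{ST95,HMS16},
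apart from one range of $p$ that is treated by a further atomic
construction. The result is quoted in \cite[Rem.~5.8]{HT}, and the same
question for generalised Besov-Morrey spaces is studied in \cite{HMS24},
by means of the earlier results, atoms and wavelets. For $s=s_\infty$,
embeddings of Trudinger type are obtained in \cite[Thms.~4.5, 4.10]{HMS}
by extrapolation; they extend work of Sawano and Wadade \cite{SW}.

Here we prove these theorems directly from the definition of the spaces.
No decomposition theorem, maximal inequality or earlier embedding theorem
for spaces of Morrey type is used. Section~\ref{s2} contains the
definitions, the three classical inequalities that we quote, and a
band-limited cut-off function.

In Section~\ref{s3} we characterise \eqref{int}, cf.\
Theorems~\ref{thm-E} and~\ref{thm-N}. For $p\ge1$ we split the frequencies
at the scale of a given cube, as in \cite[Prop.~3.1]{HMS}, and the cut-off
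reduces the high frequencies to the Lebesgue space case. For $p<1$ we use
Hedberg's device \cite{Hed} of splitting a sum at an index that depends on
the point; cf.\ \cite{Ad} for Morrey spaces and Oru's lemma in \cite{BM}
for dyadic blocks. All necessary conditions come from one inequality with
random signs. We test it on sets obtained by prescribing a proportion
$p/u$ of the binary digits, for which the Morrey norm reduces to the
$L_p$-norm. Lacunary series and disjointly supported building blocks are
familiar from the case $u=p$, cf.\ \cite{ST95}, and sets of Cantor type
are a known source of examples in Morrey spaces, cf.\ \cite{SST,CC}.

In Section~\ref{s4} Hedberg's device replaces the extrapolation argument
for $s=s_\infty$, cf.\ Theorems~\ref{thm-O} and~\ref{thm-G}.

\section{Smoothness Morrey spaces}\label{s2}

All spaces are defined on $\rd$, which we omit from now on. We write
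$A\ls B$ if $A\le CB$, where $C$ depends only on $d$, the exponents and
the fixed functions $\varphi,\psi$ below. Let $a_+=\max(a,0)$,
$\sigma_p=d(\frac1p-1)_+$ and $\frac1{q'}=(1-\frac1q)_+$. For $q=\infty$,
$\ell_q$-sums are suprema. The family $\cQ$ of dyadic cubes consists of
the sets $Q_{j,m}=2^{-j}(m+[0,1)^d)$, $j\in\zz$, $m\in\zz^d$, and
$Q_0=[0,1)^d$. The \emph{spectrum} of $g\in\cS'$ is the support of its
Fourier transform $\cF g$, and $B(0,R)$ is the open ball of radius $R$
about the origin.

\begin{definition}
For $0<p\le u<\infty$ the \emph{Morrey space} $\M$ consists of the
measurable functions $g$ with
\[
\|g\mid\M\|:=\sup_{Q\in\cQ}|Q|^{\frac1u-\frac1p}\,\|g\mid L_p(Q)\|<\infty .
\]
\end{definition}

\begin{remark}\label{rem-M}
The functional $\|\cdot\mid\M\|^{\min(p,1)}$ is countably subadditive.
Translations increase $\|\cdot\mid\M\|$ by at most the factor $2^{d/p}$,
since a translate of a dyadic cube is covered by $2^d$ dyadic cubes of the
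same size. If $p\ge1$, then $\M\hra\Lloc$ and $\M\subset\cS'$. Here
$\Lloc$ carries the topology of $L_1$-convergence on bounded sets. Finally,
\begin{equation}\label{power}
\big\||g|^p\mid\cM_{u/p,1}\big\|=\|g\mid\M\|^p .
\end{equation}
\end{remark}

Fix $\varphi\in\cS$ with $\varphi(\xi)=1$ for $|\xi|\le1$ and
$\varphi(\xi)=0$ for $|\xi|\ge\frac32$. Put $\varphi_0=\varphi$ and
$\varphi_j=\varphi(2^{-j}\cdot)-\varphi(2^{1-j}\cdot)$, $j\in\nn$. Then
\begin{equation}\label{flat}
\varphi_k(\xi)=\delta_{jk}\qquad\text{if}\quad
\tfrac34\,2^j\le|\xi|\le2^j,\quad j\ge1,\ k\ge0 .
\end{equation}
For $f\in\cS'$ we always write $f_j=\cF^{-1}(\varphi_j\cF f)$. These are
smooth functions, and all their derivatives grow at most polynomially.

\begin{definition}
Let $0<p\le u<\infty$, $0<q\le\infty$ and $s\in\mathbb R$. For a sequence
of functions $(g_j)_{j\ge0}$ put
\begin{align*}
\|(g_j)\|_{\cN}&:=\Big(\sum_{j\ge0}2^{jsq}\|g_j\mid\M\|^q\Big)^{1/q},\\
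\|(g_j)\|_{\cE}&:=\Big\|\Big(\sum_{j\ge0}2^{jsq}|g_j|^q\Big)^{1/q}
\Bigm|\M\Big\| .
\end{align*}
For $\cA\in\{\cN,\cE\}$ the space $\MA$ consists of all $f\in\cS'$ with
$\|f\mid\MA\|:=\|(f_j)\|_{\cA}<\infty$.
\end{definition}

\begin{remark}\label{rem-A}
Other admissible choices of $\varphi$ give equivalent quasi-norms, cf.\
\cite{TX,SaTa}. The spaces increase with $q$, and
\begin{equation}\label{elem}
\cN^s_{u,p,\min(p,q)}\hra\MF\hra\cN^s_{u,p,\infty}.
\end{equation}
The second embedding is obvious. The first follows from
$\ell_r\hra\ell_q$ and the triangle inequality in $L_{p/r}(Q)$, where
$r=\min(p,q)$. Moreover $f=\sum_jf_j$ in $\cS'$. So if this series
converges in $\Lloc$ to some $g\in\cM_{v,r}$ with $r\ge1$, then $f=g$,
because both are tempered and they agree on $C_0^\infty$.
\end{remark}

\subsubsection*{Three classical inequalities}

\emph{Nikol'skii's inequality} \cite[Sect.~1.3.2]{T83}. If $0<p<\infty$
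and $g\in\cS$ has spectrum in $B(0,R)$, then
\begin{equation}\label{Nik}
\|g\mid L_\infty\|\ls R^{d/p}\,\|g\mid L_p\| .
\end{equation}

\noindent\emph{The Littlewood-Paley inequality.} If $1\le p<\infty$, and
finitely many $g_j\in\cS$, $j\ge1$, have spectra in
$\{2^{j-2}\le|\xi|\le2^{j+2}\}$, then
\begin{equation}\label{LP}
\Big\|\sum_jg_j\Bigm|L_p\Big\|\ls
\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Bigm|L_p\Big\| .
\end{equation}
This is a standard form of the embedding $F^0_{p,2}\hra L_p$, see
\cite[Sects.~2.5.6, 2.5.8]{T83}. Indeed, $\varphi_k\cF g_j=0$ for
$|j-k|>3$, so the multiplier theorem \cite[Thm.~1.6.3]{T83} bounds
$\|\sum_jg_j\mid F^0_{p,2}\|$ by the right-hand side.

\smallskip
\noindent\emph{Khintchine's inequality} \cite[App.~C]{Gra}. For finitely
many $z_j\in\mathbb C$ and independent uniform random signs $\ve_j$,
\begin{equation}\label{Kh}
\Big(\sum_j|z_j|^2\Big)^{1/2}\ls\mathbb E\,\Big|\sum_j\ve_jz_j\Big| .
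\end{equation}

\subsubsection*{A band-limited cut-off}

Fix $\psi\in\cS$ with $\psi\ge\chi_{Q_0}$ and spectrum in $B(0,\frac18)$.
One can take $\psi(x)=C|\eta(\delta x)|^2$ with $\cF\eta\in C_0^\infty$,
$\eta(0)\ne0$, $\delta$ small and $C$ large. For $Q=Q_{j,m}$ put
$\psi_Q(x)=\psi(2^jx-m)$. Then $\psi_Q$ has spectrum in $B(0,2^{j-3})$, and
\begin{equation}\label{psi}
\chi_Q\le\psi_Q\le\sum_{z\in\zz^d}c_z\,\chi_{Q+2^{-j}z},
\end{equation}
where $c_z=\sup_{Q_{0,z}}\psi$ decays faster than any power of $|z|$.

\begin{lemma}\label{lem-psi}
Let $0<p\le u<\infty$. For $g\in\M$, $Q\in\cQ$, $f\in\cS'$ and $j\ge0$,
\begin{align}
\|\psi_Q\,g\mid L_p\|&\ls|Q|^{\frac1p-\frac1u}\,\|g\mid\M\|,\label{loc}\\
\|f_j\mid L_\infty\|&\ls2^{jd/u}\,\|f_j\mid\M\|.\label{sup}
\end{align}
\end{lemma}

\begin{proof}
The cubes on the right of \eqref{psi} are dyadic and disjoint, so
$\|\psi_Qg\mid L_p\|^p\le\sum_zc_z^p\,|Q|^{1-p/u}\|g\mid\M\|^p$. This is
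\eqref{loc}. If $Q$ has side length $2^{-j}$, then $\psi_Qf_j\in\cS$ has
spectrum in $B(0,2^{j+1})$. Hence \eqref{Nik} and \eqref{loc} give
\[
\sup_Q|f_j|\ls2^{jd/p}\|\psi_Qf_j\mid L_p\|\ls2^{jd/u}\|f_j\mid\M\|.
\qedhere
\]
\end{proof}

\begin{remark}
Estimate \eqref{sup} is well known; in \cite[Lemma~4.1]{HMS} it is derived
from the maximal inequality in Morrey spaces. Multiplying by a
band-limited function is also a classical device, cf.\
\cite[Sect.~1.4.1]{T83}.
\end{remark}

\section{The critical smoothness $\frac pu\sigma_p$}\label{s3}

We begin with the embedding behind all positive results for $p\ge1$. It is
due to Mazzucato \cite[Prop.~4.1]{Maz} for $p>1$ and is
\cite[Prop.~3.1]{HMS} for $p=1<u$. One argument covers both cases.

\begin{proposition}\label{prop}
If $1\le p\le u<\infty$, then $\cE^0_{u,p,2}\hra\M$.
\end{proposition}

\begin{proof}
Let $G=(\sum_j|f_j|^2)^{1/2}$ satisfy $\|G\mid\M\|\le1$, and let $Q\in\cQ$
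have side length $2^{-\nu}$. Since $\|f_j\mid\M\|\le1$, we get from
\eqref{sup} that
\[
\sum_{j=0}^{\nu_+}\|f_j\mid L_p(Q)\|
\ls|Q|^{\frac1p-\frac1u}+|Q|^{\frac1p}\sum_{1\le j\le\nu}2^{jd/u}
\ls|Q|^{\frac1p-\frac1u}.
\]
For $j>\nu_+$ the function $\psi_Qf_j\in\cS$ has spectrum in
$\{2^{j-2}\le|\xi|\le2^{j+2}\}$. So for $\nu_+<k\le l$, by \eqref{LP} and
\eqref{loc},
\begin{align*}
\Big\|\sum_{j=k}^lf_j\Bigm|L_p(Q)\Big\|
&\le\Big\|\sum_{j=k}^l\psi_Qf_j\Bigm|L_p\Big\|
\ls\Big\|\psi_Q\Big(\sum_{j\ge k}|f_j|^2\Big)^{1/2}\Bigm|L_p\Big\|\\
&\le\|\psi_QG\mid L_p\|\ls|Q|^{\frac1p-\frac1u}.
\end{align*}
The last term in the first line tends to $0$ as $k\to\infty$, by dominated
convergence. Thus $\sum_jf_j$ converges in every $L_p(Q)$, and its sum has
norm $\ls|Q|^{1/p-1/u}$ there. By Remark~\ref{rem-A} this sum is $f$.
\end{proof}

The next lemma is the source of all necessary conditions.

\begin{lemma}\label{lem-test}
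Suppose that $\MA\hra\Lloc$. Let $g_j\in\cS$ have spectrum in
$B(0,2^{j-3})$, with $g_j=0$ for $j=0$ and for all large $j$. Then
\begin{equation}\label{test}
\int_{Q_0}\Big(\sum_j|g_j(x)|^2\Big)^{1/2}\dint x\ls\|(g_j)\|_{\cA}.
\end{equation}
In particular, $q\le2$ if $s=0$.
\end{lemma}

\begin{proof}
Given signs $\ve_j$, put
$f(x)=\sum_j\ve_j\exp(\frac78\,i\,2^jx_1)\,g_j(x)$. The $j$-th summand has
spectrum in $\{\frac342^j<|\xi|<2^j\}$. By \eqref{flat} it equals $f_j$,
so $|f_j|=|g_j|$. The embedding gives
$\int_{Q_0}|f|\dint x\ls\|(g_j)\|_{\cA}$. Averaging over the signs and
using \eqref{Kh}, we obtain \eqref{test}.

If $s=0$, take $g_1=\dots=g_n=\psi$ and $g_j=0$ otherwise. Then
\eqref{test} yields $n^{1/2}\ls n^{1/q}$ for all $n$, whence $q\le2$.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.2]{HMS}}]\label{thm-E}
For $0<p\le u<\infty$, $0<q\le\infty$ and $s=\frac pu\sigma_p$, each of
these statements implies the other two:
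\begin{itemize}
\item[{\upshape\bfseries (i)}] $\MF\hra\Lloc$,
\item[{\upshape\bfseries (ii)}] $\MF\hra\cM_{u/\min(p,1),\,\max(p,1)}$,
\item[{\upshape\bfseries (iii)}] $p<1$ or $q\le2$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1.} By Remark~\ref{rem-M}, (ii) implies (i). If $p\ge1$, then
$s=0$. So (i) $\Rightarrow$ (iii) by Lemma~\ref{lem-test}, and
(iii) $\Rightarrow$ (ii) by Proposition~\ref{prop}.

\smallskip
\emph{Step 2.} Let $p<1$, so that $s=\frac du(1-p)$. We must prove (ii)
for every $q$. Let $\|f\mid\MF\|\le1$ and put $G=\sup_j2^{js}|f_j|$ and
$t_j=2^{jd/u}$. Then $\|G\mid\M\|\le1$ and $|f_j|\le t_j^{p-1}G$. By
\eqref{sup} also $|f_j|\ls t_j^p$. Summing two geometric series, we find
\[
\sum_j|f_j(x)|\ls\sum_{t_j\le G(x)}t_j^p+G(x)\sum_{t_j>G(x)}t_j^{p-1}
\ls G(x)^p .
\]
By \eqref{power} and Remark~\ref{rem-A}, $\|f\mid\cM_{u/p,1}\|\ls1$.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.4]{HMS}}]\label{thm-N}
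For $0<p\le u<\infty$, $0<q\le\infty$ and $s=\frac pu\sigma_p$, each of
these statements implies the other two:
\begin{itemize}
\item[{\upshape\bfseries (i)}] $\MB\hra\Lloc$,
\item[{\upshape\bfseries (ii)}] $\MB\hra\cM_{u/\min(p,1),\,\max(p,1)}$,
\item[{\upshape\bfseries (iii)}] $q\le\min(\max(p,1),2)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1.} Again (ii) implies (i). Assume (iii). If $p\ge1$, then (ii)
follows from \eqref{elem} and Proposition~\ref{prop}. If $p<1$, then
\eqref{power} and \eqref{sup} give
\[
\|f_j\mid\cM_{u/p,1}\|\le\|f_j\mid L_\infty\|^{1-p}\,\|f_j\mid\M\|^p
\ls2^{js}\|f_j\mid\M\| .
\]
Since $q\le1$, summation over $j$ proves (ii).

\smallskip
\emph{Step 2.} From now on assume (i). Let $1\le j_1<\dots<j_n$ be
integers, and let $E_1,\dots,E_n\subset Q_0$ be non-empty and disjoint,
with $E_k$ a union of dyadic cubes of side length $2^{-j_k}$. Let $h_k$ be
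the sum of $\psi_Q$ over these cubes. By \eqref{psi},
\[
\chi_{E_k}\le h_k\le\sum_{z\in\zz^d}c_z\,\chi_{E_k+2^{-j_k}z},
\]
so $\|h_k\mid\M\|\ls\|\chi_{E_k}\mid\M\|$ by Remark~\ref{rem-M}. Apply
\eqref{test} with $g_{j_k}=h_k/|E_k|$ and all other $g_j$ equal to zero.
Each $E_k$ contributes at least $1$ to the integral, hence
\begin{equation}\label{sets}
n\ls\bigg(\sum_{k=1}^n
\Big(2^{j_ks}\,\frac{\|\chi_{E_k}\mid\M\|}{|E_k|}\Big)^q\bigg)^{1/q}.
\end{equation}

\smallskip
\emph{Step 3.} We construct the sets. For $x\in Q_0$ and $\nu\in\nn$ let
$b_\nu(x)\in\{0,1\}^d$ be the vector of the $\nu$-th binary digits of the
coordinates of $x$. Under Lebesgue measure the $b_\nu$ are independent and
uniformly distributed. The integers $\nu_i=\lceil iu/p\rceil$, $i\in\nn$,
increase strictly because $u\ge p$. For a word $w=(w_1,\dots,w_l)$ with
letters in $\{0,1\}^d$ put
\[
E(w)=\{x\in Q_0:\ b_{\nu_i}(x)=w_i\ \text{ for } i=1,\dots,l\}.
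\]
This is a union of dyadic cubes of side length $2^{-\nu_l}$, and
$|E(w)|=2^{-ld}$. We claim that
\begin{equation}\label{digits}
\|\chi_{E(w)}\mid\M\|\le|E(w)|^{1/p}.
\end{equation}
A dyadic cube $Q\subset Q_0$ of side length $2^{-\nu}$ is described by
fixing $b_1,\dots,b_\nu$. At most $\nu p/u$ of the positions $\nu_i$ are
$\le\nu$. Therefore
\[
|E(w)\cap Q|\le|Q|\,2^{-d(l-\nu p/u)}=|Q|^{1-p/u}\,|E(w)| .
\]
Every other dyadic cube contains $Q_0$ or misses it, and then the same
bound is trivial. This proves \eqref{digits}.

\smallskip
\emph{Step 4.} Let $p\ge1$. Then $s=0$, and $q\le2$ by
Lemma~\ref{lem-test}. Let $E_1,\dots,E_n$ be the $n=2^{ld}$ disjoint sets
$E(w)$ with $w$ of length $l$, and take $j_k=\nu_l+k$. By \eqref{sets} and
\eqref{digits}, $n\ls n^{1/q}\,n^{1-1/p}$. Letting $l\to\infty$ we get
$q\le p$.

Let $p<1$. Take $j_k=\nu_k$ and $E_k=E(w)$, where
$w=(\mathbf 0,\dots,\mathbf 0,\mathbf 1)$ has length $k$ and
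$\mathbf 1=(1,\dots,1)$. These sets are disjoint. Since
$\frac up s=d(\frac1p-1)$,
\[
2^{j_ks}\,|E_k|^{\frac1p-1}\le2^{(ku/p+1)s}\,2^{-kd(\frac1p-1)}=2^s .
\]
So \eqref{sets} and \eqref{digits} give $n\ls n^{1/q}$ for all $n$, that
is, $q\le1$.
\end{proof}

\begin{remark}
For $1<p<2$ and $p<u$, the arXiv version of \cite{HMS} derives $q\le p$
from the growth of the $L_1$-norms of certain sums of atoms. A factor $n$
enters that computation when the double sum over
$Q_{n,k}\subset Q_{j,m}\subset Q_{0,0}$ is written as a single sum. But
for fixed $j$ each $Q_{n,k}$ occurs only once, and without this factor the
norms stay bounded. Steps 2--4 show that the assertion itself is correct.
We have not compared the journal version.
\end{remark}

\section{The critical smoothness $\frac du$}\label{s4}

Both embeddings of this section follow from the fact that $f$ is bounded
pointwise by a power of the logarithm of a function in $\M$.

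\begin{lemma}\label{lem-log}
Let $0<p\le u<\infty$, $0<q\le\infty$ and $\|f\mid\MBd\|\le1$. Then
$f\in\Lloc$, and there is $G\ge0$ with $\|G\mid\M\|\ls1$ such that almost
everywhere
\begin{align}
|f|&\ls\big(\log(e+G)\big)^{1/q'},\label{log}\\
|f|&\ls G^\theta\qquad\text{for each fixed }\theta\in(0,1].\label{theta}
\end{align}
\end{lemma}

\begin{proof}
Put $\delta=\frac d{2u}$, $G=\sup_j2^{j\delta}|f_j|$ and $F=\sum_j|f_j|$.
Then $F\ls G$, and by \eqref{power}
\[
\|G\mid\M\|^p\le\sum_j2^{j\delta p}\|f_j\mid\M\|^p
\le\sum_j2^{-j\delta p}\ls1 .
\]
For every $J\in\nn$, \eqref{sup} and H\"older's inequality yield
\[
F(x)\ls\sum_{j<J}2^{jd/u}\|f_j\mid\M\|+2^{-J\delta}G(x)
\le J^{1/q'}+2^{-J\delta}G(x).
\]
The choice $J=\lceil\delta^{-1}\log_2(e+G(x))\rceil$ proves \eqref{log}
for $F$. Using this where $G>1$ and $F\ls G$ elsewhere, we get
\eqref{theta} for $F$. With $\theta=\min(p,1)$ it follows that
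$F\in\cM_{u/\min(p,1),\max(p,1)}$. So $f\in\Lloc$ and $|f|\le F$ by
Remark~\ref{rem-A}.
\end{proof}

\subsection{Orlicz-Morrey spaces as targets}

As in \cite{HMS}, we use the Orlicz-Morrey spaces of Nakai \cite{Nak}.

\begin{definition}
Let $0<p\le u<\infty$, $0<r<\infty$ and $\Phi_{p,r}(t)=t^p\exp(t^r)$. The
space $\cM_{u/p,\Phi_{p,r}}$ consists of the measurable functions $f$ with
finite quasi-norm
\[
\sup_{Q\in\cQ}\ \inf\Big\{\lambda>0:\ |Q|^{\frac pu-1}
\int_Q\Phi_{p,r}\big(|f(x)|/\lambda\big)\dint x\le1\Big\}.
\]
\end{definition}

\begin{theorem}[{\cite[Thm.~4.5, Cor.~4.6]{HMS}}]\label{thm-O}
Let $0<p\le u<\infty$. Then $\MBd\hra\cM_{u/p,\Phi_{p,q'}}$ for
$1<q\le\infty$, and $\MFd\hra\cM_{u/p,\Phi_{p,1}}$ for $0<q\le\infty$.
\end{theorem}

\begin{proof}
By \eqref{elem} it suffices to prove the first embedding. Take $f$ and $G$
as in Lemma~\ref{lem-log}. If $\lambda$ exceeds a suitable constant, then
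\eqref{log} gives $\exp((|f|/\lambda)^{q'})\le(e+G)^{p/2}$. Also
$|f|\ls\min(G,G^{1/2})$ by \eqref{theta}. Hence
\[
\Phi_{p,q'}(|f|/\lambda)\le\lambda^{-p}\big(|f|\,(e+G)^{1/2}\big)^p
\ls\lambda^{-p}G^p .
\]
Thus $|Q|^{p/u-1}\int_Q\Phi_{p,q'}(|f|/\lambda)\dint x\le C\lambda^{-p}\le1$
for all $Q\in\cQ$, once $\lambda$ is a large enough constant independent
of $f$.
\end{proof}

\subsection{Generalised Morrey spaces as targets}

In a generalised Morrey space the power $|Q|^{1/u}$ is replaced by another
function of $|Q|$. We state the embedding as an inequality; in \cite{HMS}
it is given for $r\ge1$.

\begin{theorem}[{\cite[Thm.~4.10, Cor.~4.12]{HMS}}]\label{thm-G}
Let $0<p\le u<\infty$, $0<q\le\infty$, $0<r<\infty$ and
$\theta=\min(1,p/r)$. For all $f\in\MBd$ and $Q\in\cQ$,
\[
\Big(\frac1{|Q|}\int_Q|f|^r\dint x\Big)^{\frac1r}
\ls(1+|Q|)^{-\frac\theta u}\big(\log(e+|Q|^{-1})\big)^{\frac1{q'}}
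\,\|f\mid\MBd\| .
\]
The same holds for $\MFd$, with the exponent $1/q'$ replaced by $1$.
\end{theorem}

\begin{proof}
By \eqref{elem} we may again take $f$ and $G$ as in Lemma~\ref{lem-log}.
The function $H=|Q|^{1/u}G$ satisfies $|Q|^{-1}\int_QH^p\dint x\ls1$. If
$|Q|\ge1$, then \eqref{theta} and $\theta r\le p$ give
\[
|f|^r\ls|Q|^{-\theta r/u}H^{\theta r}\le|Q|^{-\theta r/u}(1+H^p).
\]
If $|Q|<1$, then $\log(e+G)\le\frac1u\log(|Q|^{-1})+\log(e+H)$, and
\eqref{log} gives
\[
|f|^r\ls\big(\log(e+|Q|^{-1})\big)^{r/q'}+H^p .
\]
In both cases it remains to average over $Q$.
\end{proof}

\end{document}
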